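\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[textheight=24cm,textwidth=16cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lcm}{\mathrm{lcm}}
\def\Im{\mathrm{Im}}

\title{Almost universal automata networks:\\ the binary case and the rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An automata network is a function $f:Q^n\to Q^n$, where $Q$ is an alphabet of size $q$. A digraph on $[n]$ produces $f$ if it is the interaction graph of a network isomorphic to $f$. Let $\eps_q(n)$ be the minimum, over all $f$, of the proportion of digraphs on $[n]$ that do not produce $f$. Bridoux, Picard Marchetto and Richard proved that $\eps_q(n)\to0$ for $q\geq3$ and asked whether the same holds for $q=2$. We prove that it does, and we find the rate: $\eps_2(n)=2^{-\Theta(n^{3/2})}$. For $q\geq4$ the rate is different, namely $\eps_q(n)=2^{-\Theta(n^2)}$. For $q=3$ we prove $\eps_3(n)\leq2^{-\Omega(n^{3/2})}$ and leave the exact order open. We also show that if $q$ has $\omega$ prime factors and $n\geq\omega+2$, then the best network misses $2^{\Theta(n^2/\omega)}$ digraphs.
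\end{abstract}

\section{Introduction}

Let $Q=\{0,1,\dots,q-1\}$ with $q\geq2$, and let $F(n,q)$ be the set of functions
\[
f:Q^n\to Q^n,\qquad x\mapsto(f_1(x),\dots,f_n(x)).
\]
Such a function is an \emph{automata network}, or a \emph{Boolean network} when $q=2$. Its \emph{interaction graph} $G(f)$ has vertex set $[n]=\{1,\dots,n\}$, with an arc from $j$ to $i$ when $f_i$ depends on $x_j$. Loops are allowed, so there are $2^{n^2}$ possible interaction graphs. Two networks are \emph{isomorphic}, written $f\sim h$, if they are conjugate by a permutation of $Q^n$.

\medskip
Much work is devoted to reading the dynamics of $f$ from $G(f)$; see the survey \cite{G20}. Since isomorphic networks may have different interaction graphs, there is a limit to what can be read. It is measured by the set
\[
\G(f)=\{G(h)\mid h\in F(n,q),~h\sim f\},
\]
whose members are said to \emph{produce} $f$. Small sets $\G(f)$ are studied in \cite{BPPR}, and large ones by Bridoux, Picard Marchetto and Richard in \cite{BPR}, which is our starting point. We set
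\[
\gamma_q(n)=\max_{f\in F(n,q)}|\G(f)|,\qquad \eps_q(n)=1-\frac{\gamma_q(n)}{2^{n^2}}.
\]

It is shown in \cite{BPR} that $\gamma_q(n)\leq2^{n^2}-1$, with equality (for $n\geq2$) exactly when $q=q_1\cdots q_n$ with $\prod_i(q_i-1)\geq2^n$. So \emph{universal} networks, produced by every digraph with an arc, need an alphabet that grows with $n$. For fixed $q$, one says that \emph{almost universal} networks exist if $\eps_q(n)\to0$. This is proved in \cite{BPR} for $q\geq3$, with a network produced by all Hamiltonian digraphs. The families of digraphs used there contain no digraph with a source, so they give no bound on $\eps_q(n)$ below $2^{-n}$. For $q=2$, the bounds of \cite{BPR} are
\[
2^{-n^2/2}\leq\eps_2(n)\leq1-(1-o(1))\,2^{-2n+1},
\]
and whether $\eps_2(n)\to0$ is the main open problem of that paper. We know of no later progress on it.

\medskip
We answer this question positively, and we determine the order of $\log\eps_2(n)$. Throughout, $c=10^{-7}$; we have not tried to optimize constants.

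\begin{theorem}\label{thm:binary}
For $n$ large enough,
\[
2^{-3n^{3/2}}\leq\eps_2(n)\leq2^{-cn^{3/2}}.
\]
In particular, almost universal Boolean networks exist.
\end{theorem}

The exponent $3/2$ comes from digraphs in which a short path forms a connected component. In the binary case such a path forces a shift as a direct factor of the dynamics, and a network with $n$ components only has room for the shifts of length up to about $\sqrt n$. The upper bound says that no obstruction is substantially more frequent. With four letters or more, this obstruction disappears.

\begin{theorem}\label{thm:nonbinary}
For $n$ large enough, $\eps_3(n)\leq2^{-cn^{3/2}}$, and $\eps_q(n)\leq2^{-cn^2}$ for all $q\geq4$.
\end{theorem}

Since $\eps_q(n)\geq2^{-n^2}$, the order of $\log\eps_q(n)$ is now known for every alphabet size except $q=3$, which we do not settle.

\medskip
For $q\geq4$ we rely on the following result. The \emph{term rank} of a digraph is the largest number of arcs with pairwise distinct tails and pairwise distinct heads. Gadouleau \cite{G18} proved that, for $q\geq3$, it determines the maximum number of images of a network with a given interaction graph.

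\begin{theorem}\label{thm:rank}
For all $q\geq4$ and $0\leq r\leq n$, some $f\in F(n,q)$ with $f^2$ constant is produced by every digraph on $[n]$ of term rank $r$.
\end{theorem}

For $r=n$, these are the digraphs that have a spanning union of disjoint cycles. That case is obtained in \cite{BPR} when $q$ or $q+1$ has a divisor between $3$ and $\sqrt q$. Theorem~\ref{thm:rank} also leads to a quantitative form of the fact that universality needs $n$ prime factors.

\begin{theorem}\label{thm:primes}
Let $q\geq2$ have $\omega$ prime factors, counted with multiplicity, and let $n\geq\omega+2$. Then
\[
2^{n^2/(6\omega)}\leq2^{n^2}-\gamma_q(n)\leq2^{6n^2/\omega}.
\]
\end{theorem}

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:almost} reduces the upper bounds on $\eps_q(n)$ to a construction on a small set of vertices; the limit $\eps_2(n)\to0$ is already obtained there. Section~\ref{sec:four} treats $q\geq4$ and proves Theorems~\ref{thm:rank} and~\ref{thm:primes}. Section~\ref{sec:small} treats $q=2,3$ and completes the proofs of Theorems~\ref{thm:binary} and~\ref{thm:nonbinary}. Section~\ref{sec:conclu} lists open problems.

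\section{Basic definitions}\label{sec:def}

We write $\log$ for the logarithm in base $2$. ``For $n$ large'' means for $n$ larger than an absolute constant. In a digraph, $N_i$ and $N_i^+$ are the sets of in-neighbors and out-neighbors of $i$, and $N(I)=\bigcup_{i\in I}N_i$.

\medskip
The restriction of $x\in Q^n$ to $I\subseteq[n]$ is $x_I$. We write $e_I$ for the indicator vector of $I$, and $e_j$ for $e_{\{j\}}$. The \emph{support} of a function on $Q^n$ is the set of coordinates on which it depends. The support of a subset of $Q^n$ is that of its indicator function. Probabilistic terms about functions on $Q^n$ or subsets of $Q^n$ refer to a uniformly random $x\in Q^n$. When $q$ is prime, we identify $Q$ with the field $\F_q$.

\medskip
The relation $\sim$ applies to arbitrary transformations of finite sets. The \emph{product} of two transformations is $(f\times g)(x,y)=(f(x),g(y))$. The \emph{period} of a point under a permutation is the length of its cycle. The \emph{shift} $\sigma_j$ is the transformation
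\[
\sigma_j(x_1,\dots,x_j)=(0,x_1,\dots,x_{j-1})
\]
of $Q^j$. The next lemma extends a criterion given in \cite{BPR} for the case where $f^2$ is constant.

\begin{lemma}\label{lem:iso}
Let $f,h$ be transformations of finite sets. Suppose that a bijection $\pi:\Im(f)\to\Im(h)$ satisfies $\pi(f(y))=h(\pi(y))$ and $|f^{-1}(y)|=|h^{-1}(\pi(y))|$ for all $y\in\Im(f)$. Then $f\sim h$.
\end{lemma}

\begin{proof}
For each $y\in\Im(f)$, the map $\pi$ is a bijection from $f^{-1}(y)\cap\Im(f)$ to $h^{-1}(\pi(y))\cap\Im(h)$. So it extends to a bijection from $f^{-1}(y)$ to $h^{-1}(\pi(y))$. These extensions together conjugate $f$ to $h$.
\end{proof}

\section{Almost universal functions}\label{sec:almost}

The upper bounds on $\eps_q(n)$ all follow the same plan.
\begin{itemize}
\item We show that, with very high probability, the vertices with unusual neighborhoods form a small set (Lemma~\ref{lem:typical}).
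\item We define local functions on a somewhat larger set, so that the resulting dynamics does not depend on the digraph. This step depends on $q$ and is done in Sections~\ref{sec:four} and~\ref{sec:small}.
\item We give the remaining vertices local functions that vanish outside small disjoint sets of a fixed size (Lemma~\ref{lem:completion}).
\end{itemize}

\subsection{Typical digraphs}

Let $G$ be a digraph on $[n]$. A set $R\subseteq[n]$ is \emph{exceptional} if
\begin{equation}\label{eq:typical}
|N_{i_1}\cap N_{i_2}\cap N_{i_3}\cap N_{i_4}\cap N^+_{i_5}|\geq n/50
\end{equation}
for all $i_1,\dots,i_5\notin R$, not necessarily distinct. Any superset of an exceptional set is exceptional. We say that $G$ is \emph{$k$-typical} if it has an exceptional set of size at most $k$.

\begin{lemma}\label{lem:typical}
For $n$ large and $0\leq k\leq n/10$, the proportion of digraphs on $[n]$ that are not $k$-typical is at most $2^{-(k+1)n/10^4}$.
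\end{lemma}

\begin{proof}
Call a tuple $(i_1,\dots,i_5)$ \emph{bad} if it violates \eqref{eq:typical}. The vertices of a maximal family of pairwise disjoint bad tuples form an exceptional set. So a digraph that is not $k$-typical has $t=\lceil(k+1)/5\rceil$ pairwise disjoint bad tuples.

Fix $t$ disjoint tuples and choose $G$ uniformly at random. The tuples use at most $k+5\leq n/5$ vertices. For each tuple and each unused vertex $j$, consider the event that $j$ lies in the intersection \eqref{eq:typical}. These events have probability at least $1/32$, and they are independent because they involve disjoint sets of arcs. The number of those that occur has mean $\mu\geq tn/40$. If all the tuples are bad, this number is less than $tn/50\leq0.8\mu$. By Chernoff's inequality, this has probability at most $e^{-0.02\mu}\leq e^{-tn/2000}$. There are at most $n^{5t}$ choices for the tuples, and $n^{5t}e^{-tn/2000}\leq2^{-tn/2000}$ for $n$ large.
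\end{proof}

\subsection{Completing a core}

Set $d=2\lceil400\ln n\rceil+3$. Let $K$ be an exceptional set of $G$ and let $J=[n]\setminus K$. A function $g:Q^n\to Q^K$ with image $Y$ is a \emph{core} of $G$ if it satisfies the following conditions.
\begin{itemize}
\item[(C1)] For all $i\in K$, the support of $g_i$ is $N_i$.
\item[(C2)] There is a map $\bar g:Y\to Y$ such that $g(x)=\bar g(x_K)$ whenever $x_K\in Y$ and $x_J$ is a $0/1$ word with at most two ones.
\item[(C3)] There is a set $B\supseteq K$ of size at most $n/200$ with the following property. For all $N\subseteq[n]$ with $|N|\geq n/50$, all $D\subseteq N\setminus B$ with $|D|=d$, and all $a\in Q^D$, the set $\{x\mid x_D=a\}$ has a subset $A$ of size $q^{n-d-2}$ which has support $N$ and is independent of $g$.
\end{itemize}
Two cores $g,g'$, possibly of different digraphs on $[n]$, have the same \emph{type} if some isomorphism $\pi$ from $\bar g$ to $\bar g'$ satisfies $|g^{-1}(y)|=|g'^{-1}(\pi(y))|$ for all $y$.

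\begin{lemma}\label{lem:completion}
For $n$ large, all the digraphs on $[n]$ that have a core of a given type produce a common function $f\in F(n,q)$.
\end{lemma}

\begin{proof}
Let $g$ be a core of $G$, with the notation above. Let $\mathcal S$ be a family of exactly $n$ subsets of $J$, made of the $|J|$ singletons and of $|K|$ pairs. The pairs only serve to make $|\mathcal S|$ independent of $K$. Put $N_S=\bigcap_{i\in S}N_i$. Since $K$ is exceptional, $|N_S\cap N_{S'}|\geq n/50$ for all $S,S'\in\mathcal S$.

We first choose conflicting partial configurations. The same device is used in \cite{BPR}, following \cite{G18}, to construct permutations.

\begin{itemize}
\item[(1)] \emph{There are sets $D_S\subseteq N_S\setminus B$ of size $d$ and words $a_S\in\{0,1\}^{D_S}$, each with at least three ones, such that for $S\neq S'$ the words $a_S$ and $a_{S'}$ differ in at least two coordinates of $D_S\cap D_{S'}$.}

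We proceed in rounds. In each round we pick an unused coordinate $j\notin B$, and we give $a_S$ a value at $j$ for every $S$ with $j\in N_S$. A pair $\{S,S'\}$ is \emph{separated} in this round if it receives two different values. During the first $d$ rounds, every set $N_S\cap N_{S'}$ has at least $n/100$ unused coordinates outside $B$. So some $j$ is available to at least $1/100$ of the pairs not yet separated. Random values separate half of these pairs on average, so some choice of values separates at least half. There are fewer than $n^2$ pairs and $(1-1/200)^{400\ln n}\leq n^{-2}$, so $\lceil400\ln n\rceil$ rounds separate them all. We run this process twice, on disjoint coordinates. Each $a_S$ then has at most $d-3$ values, and we extend it by ones on further coordinates of $N_S\setminus B$. This proves (1).
\end{itemize}

Let $A_S$ be the set given by (C3) for $N_S$, $D_S$ and $a_S$. By (1), points of distinct sets $A_S$ differ in at least two coordinates. Define $h\in F(n,q)$ by
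\[
h(x)_K=g(x),\qquad h(x)_J=\begin{cases}e_S&\text{if }x\in A_S\text{ with }S\in\mathcal S,\\0&\text{if $x$ lies in no }A_S.\end{cases}
\]

\begin{itemize}
\item[(2)] $G(h)=G$.

For $i\in K$ this is (C1). For $i\in J$, the function $h_i$ is the indicator of $\bigcup_{S\ni i}A_S$, so its support is contained in $N_i$. Let $j\in N_i$. Since $A_{\{i\}}$ has support $N_i$, there are $x\in A_{\{i\}}$ and $x'\notin A_{\{i\}}$ that differ only at $j$. Then $x'$ lies in no $A_S$, so $h_i(x)\neq h_i(x')$. This proves (2).
\end{itemize}

Let $E=\{0\}\cup\{e_S\mid S\in\mathcal S\}$ and $\theta=q^{-d-2}<1/n$. The sets $A_S$ are disjoint and each is independent of $g$. Hence $\Im(h)=Y\times E$, and
\[
|h^{-1}(y,e_S)|=\theta\,|g^{-1}(y)|,\qquad|h^{-1}(y,0)|=(1-n\theta)\,|g^{-1}(y)|.
\]
A point of $Y\times E$ has at most two ones in $J$, so it lies in no $A_S$. By (C2), $h(y,e)=(\bar g(y),0)$ for all $(y,e)\in Y\times E$. As $|E|=n+1$, Lemma~\ref{lem:iso} shows that the isomorphism class of $h$ depends only on the type of $g$.
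\end{proof}

\subsection{Linear forms}

When $q$ is prime, condition (C3) follows from linear algebra. We regard each coordinate $x_j$ as a linear form on $\F_q^n$.

\begin{lemma}\label{lem:forms}
Let $q$ be prime and let $V$ be a space of linear forms on $\F_q^n$.
\begin{itemize}
\item[(a)] If the forms $x_j$, $j\in N$, span a space of dimension at least $2$ modulo $V$, then there are two forms, linearly independent modulo $V$, whose supports have union $N$.
\item[(b)] Let $n$ be large. If $\dim V\leq n/200$, if $x_j\in V$ for all $j\in K$, and if $g(x)$ is determined by the values at $x$ of the forms of $V$, then $g$ satisfies {\rm(C3)}.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $u,v\in N$ with $x_u,x_v$ independent modulo $V$. Put $\lambda=x_u+x_v$ and $s=\sum_{j\in N\setminus\{u,v\}}x_j$. Since $x_u\notin V+\langle\lambda\rangle$, one of $s$ and $s+x_u$ is outside $V+\langle\lambda\rangle$. That form and $\lambda$ are as required.

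(b) By Gaussian elimination, there is a set $B$ of size $\dim V$ that meets the support of every non-zero form of $V$. It contains $K$. Let $N,D,a$ be as in (C3). The forms $x_j$, $j\in D$, are independent modulo $V$. The space $V'=V+\langle x_j\mid j\in D\rangle$ has dimension at most $|N|-2$, so (a) gives forms $\lambda,\lambda'$ for $V'$ and $N$. Let
\[
A=\{x\mid x_D=a,~\lambda(x)=\lambda'(x)=0\}.
\]
The $d+2$ forms defining $A$ are independent modulo $V$. So $A$ has size $q^{n-d-2}$ and is independent of $g$. These forms are supported in $N$, and changing one coordinate of $N$ changes $\lambda$ or $\lambda'$. So the support of $A$ is $N$.
\end{proof}

This is enough to answer the question of \cite{BPR}.

\begin{corollary}
For $n$ large, $\eps_2(n)\leq2^{-n/10^4}$.
\end{corollary}

\begin{proof}
In a $0$-typical digraph we may take $K=\emptyset$. The unique map $Q^n\to Q^\emptyset$ is then a core, by Lemma~\ref{lem:forms}(b) with $V=0$. Apply Lemmas~\ref{lem:typical} and~\ref{lem:completion}.
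\end{proof}

The function obtained here is very simple. It has $n+1$ images, all mapped to the fixed point, and the $n$ other images have the same number of pre-images.

\section{Alphabets with at least four letters}\label{sec:four}

\subsection{Term rank}

For $K\subseteq[n]$, let $r(K)$ be the term rank of the set of arcs whose head is in $K$. The next lemma combines three known ideas: a decomposition in the manner of Dulmage and Mendelsohn \cite{DM}, exchanging two letters under the control of a third \cite{G18}, and making a function constant on the letters that it outputs \cite{GR16}.

\begin{lemma}\label{lem:rank}
Let $q\geq4$, let $G$ be a digraph on $[n]$ and let $K\subseteq[n]$. There are a function $g:Q^n\to\{0,1,2\}^K$, a set $X$ of $r(K)$ vertices and a permutation $\pi$ of $Q^n$ such that:
\begin{itemize}
\item[(a)] each $g_i$ has support $N_i$ and vanishes on $\{0,1,2\}^n$;
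\item[(b)] $\pi$ changes no coordinate outside $X$, and it preserves the positions of the letter $1$;
\item[(c)] $g(x)$ and $I(x)=\{j\in X\mid\pi(x)_j=3\}$ determine each other, and $g(x)=0$ if and only if $I(x)=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the sets $K_0\subseteq K$ that maximize $|K_0|-|N(K_0)|$, take a largest one. Put $X_0=N(K_0)$ and $K_1=K\setminus K_0$. Since adding vertices to $K_0$ strictly decreases this quantity,
\begin{equation}\label{eq:hall}
|N(I)\setminus X_0|>|I|\qquad\text{for all non-empty }I\subseteq K_1.
\end{equation}
Moreover, every $X'\subseteq X_0$ has at least $|X'|$ out-neighbors in $K_0$, since otherwise removing them from $K_0$ would increase the quantity. By Hall's theorem, we can give distinct \emph{partners} $p(i)\in N_i$ to all vertices of $K_1$ and to some vertices of $K_0$, so that the partners of vertices of $K_0$ form exactly $X_0$. Let $X=X_0\cup p(K_1)$. Every arc entering $K$ has its tail in $X_0$ or its head in $K_1$, so $|X|=r(K)$.

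\medskip
Let $i\in K_0$, and let $z_i(x)$ be the number of $j\in N_i$ with $x_j=3$. Set
\[
g_i(x)=\begin{cases}
\min(z_i(x),1)&\text{if $i$ has no partner},\\
\min(z_i(x),2)&\text{if $i$ has a partner and }x_{p(i)}=3,\\
0&\text{if $i$ has a partner and }x_{p(i)}\neq3.
\end{cases}
\]
These functions satisfy (a). Their values and the set $\{j\in X_0\mid x_j=3\}$ determine each other.

\medskip
Next we list the vertices of $K_1$ one by one. If $I\neq\emptyset$ is the set of those not yet listed, then by \eqref{eq:hall} some $i\in I$ has an in-neighbor $s(i)\notin p(I)$, and we list $i$ next. So $s(i)$ is outside $p(K_1)$, or it is the partner of an earlier vertex. Say that $i\in K_1$ is \emph{active} at $x$ if
\[
x_{s(i)}=3\quad\text{and}\quad x_j=1\text{ for all }j\in N_i\setminus\{p(i),s(i)\}.
\]
Let $\pi(x)$ be obtained from $x$ by exchanging the letters $0$ and $3$ in coordinate $p(i)$, for every $i$ that is active at $x$. Then (b) holds. From $\pi(x)$ we know where $x$ has ones, and we know $x$ outside $p(K_1)$. We can then recover the values $x_{p(i)}$ in the order of the list. So $\pi$ is a permutation.

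For $i\in K_1$, set $g_i(x)=1$ if $\pi(x)_{p(i)}=3$, and $g_i(x)=0$ otherwise. Then (c) holds. The function $g_i$ depends only on $x_{N_i}$ and vanishes on $\{0,1,2\}^n$. If $i$ is active at $x$ and $x_{p(i)}=0$, then $g_i(x)=1$, and setting any one coordinate of $N_i$ to $2$ changes this value to $0$. So (a) holds.
\end{proof}

With $r=r(K)$, property (c) shows that the images of $g$ are indexed by the subsets $I$ of an $r$-element set, that $0$ has index $\emptyset$, and that
\begin{equation}\label{eq:weights}
\text{the image with index $I$ has }q^{n-r}(q-1)^{r-|I|}\text{ pre-images.}
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{thm:rank}]
Apply Lemma~\ref{lem:rank} with $K=[n]$. By (a), $G(g)=G$ and $g^2=0$. By \eqref{eq:weights} and Lemma~\ref{lem:iso}, the isomorphism class of $g$ depends only on $n$, $q$ and $r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:nonbinary} for $q\geq4$]
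Let $k=\lfloor n/600\rfloor$ and let $G$ have an exceptional set $R$ with $|R|\leq k$. Vertices outside $R$ have in-degree at least $n/50$. So adding one of them to a set $K$ with $r(K)<k$ increases $r(K)$ by exactly one. Hence there is $K\supseteq R$ with $r(K)=k$ and $|K|\leq2k$. Let $g,X,\pi$ be given by Lemma~\ref{lem:rank}. By (a), conditions (C1) and (C2) hold with $\bar g=0$.

For (C3), take $B=K\cup X$, of size at most $3k\leq n/200$. Given $N,D,a$, pick distinct $u,v\in N\setminus(B\cup D)$. Let $\beta(x)=1$ if $x_j=1$ for all $j\in N\setminus(D\cup\{u,v\})$, and $\beta(x)=0$ otherwise. The set
\[
A=\{x\mid x_D=a,~x_u=0,~x_v=\beta(x)\}
\]
has support $N$, and has probability $q^{-d-2}$ conditionally on any value of $x_X$. By (b), $\pi(A)=A$. So $A$ is independent of $\pi(x)_X$, and hence of $g$.

Thus $g$ is a core, and by \eqref{eq:weights} its type does not depend on $G$. Lemmas~\ref{lem:typical} and~\ref{lem:completion} give $\eps_q(n)\leq2^{-(k+1)n/10^4}\leq2^{-cn^2}$.
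\end{proof}

\subsection{The number of prime factors}

\begin{proof}[\bf Proof of Theorem~\ref{thm:primes}]
The upper bound is trivial for $\omega=1$. For $\omega\geq2$, write $q=q_1\cdots q_t$ with $t=\lfloor\omega/2\rfloor\geq\omega/3$ and every $q_s\geq4$. Put $r=\lceil n/t\rceil$, and let $f^{(s)}\in F(n,q_s)$ be given by Theorem~\ref{thm:rank} for this $r$. Writing each letter of $Q$ as a $t$-tuple, we regard $f=f^{(1)}\times\dots\times f^{(t)}$ as a member of $F(n,q)$.

\begin{itemize}
\item[(1)] \emph{Every digraph $G$ of term rank at least $r$ produces $f$.}

Split $[n]$ into $t$ sets of size at most $r$. The arcs of $G$ entering the $s$-th set have term rank at most $r$. Adding arcs of $G$ to them one at a time, we reach a spanning subgraph $G_s$ of term rank exactly $r$. Choose $h^{(s)}\sim f^{(s)}$ with interaction graph $G_s$. The product of the $h^{(s)}$ is isomorphic to $f$, and its interaction graph is $\bigcup_sG_s=G$. This proves (1).
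\end{itemize}

By K\H{o}nig's theorem, if the term rank is less than $r$, then some $r-1$ rows and columns of the adjacency matrix contain all its ones. The number of such digraphs is at most $(2n)^{r-1}2^{n(r-1)}\leq2^{2n^2/t}\leq2^{6n^2/\omega}$.

\medskip
For the lower bound, let $m=\lfloor(n-1)/(\omega+1)\rfloor\geq1$ and $k=n-m$, so that $k>m\omega$. For a function $g$ on $Q^n$, let $\Delta(g)$ be the integer $q^n/\gcd_y|g^{-1}(y)|$. On $F(n,q)$ it is an isomorphism invariant. Consider two families, each made of $2^{mn}$ digraphs.
\begin{itemize}
\item The digraphs in which $m+1,\dots,n$ have no out-neighbor. If $G(h)$ is one of them, then $q^{n-m}$ divides every $|h^{-1}(y)|$. So $\Delta(h)$ divides $q^m$ and has at most $m\omega$ prime factors.
\item The digraphs in which $N_i=\{i\}$ for all $i\in[k]$. If $G(h)$ is one of them, let $g=(h_1,\dots,h_k)$. Each $h_i$ with $i\in[k]$ is a non-constant function of $x_i$, so $\Delta(g)=\prod_{i\in[k]}\Delta(h_i)$ is a product of $k$ integers larger than $1$. The fibers of $g$ are unions of fibers of $h$, so $\Delta(g)$ divides $\Delta(h)$. Thus $\Delta(h)$ has at least $k$ prime factors.
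\end{itemize}
Hence every $\G(f)$ is disjoint from one of the two families. Finally, $m\geq(n-1)/(2\omega+2)\geq n/(6\omega)$.
\end{proof}

\section{Binary and ternary cases}\label{sec:small}

A connected component of the interaction graph gives a direct factor of the dynamics. So a function that is produced by nearly all digraphs must be a common multiple of many small systems. We show that in the binary case such a multiple must be large, and then we construct one whose size has the right order. Divisibility for the product has been studied for its own sake; see \cite{NG} for trees of pre-images and \cite{BCPR} for unions of cycles. We need no result from these papers.

\subsection{Lower bound}

\begin{lemma}\label{lem:shifts}
Let $q=2$, and let $f$ be a transformation of a non-empty finite set. Suppose that for each $j\in[k]$ there is a transformation $g_j$ with $f\sim\sigma_j\times g_j$. Then the set has at least $2^{k(k+1)/2}$ elements.
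\end{lemma}

\begin{proof}
Let $a_s(x)$ be the number of pre-images of $x$ under $f^s$, so that $a_0(x)=1$. Let $y$ be a periodic point and let $y'$ be its periodic pre-image. Then $a_s(y')>0$ for all $s$. For $0\leq t\leq k$, put
\[
P_t=\{x\in f^{-1}(y)\mid a_s(x)=a_s(y')\text{ for all }s\leq t\}.
\]
We have $y'\in P_k\subseteq\dots\subseteq P_0$.

We claim that $|P_{j-1}|\geq2|P_j|$ for all $j\in[k]$. Identify $f$ with $\sigma_j\times g_j$. Since $y$ is periodic, $y=(0,w)$ for some $w$. Its pre-images are the points $(0,v)$ and $(e_j,v)$ with $g_j(v)=w$. For $s<j$, both $0$ and $e_j$ have $2^s$ pre-images under $\sigma_j^s$, whereas $e_j$ has none under $\sigma_j^j$. So every element of $P_j$ has the form $(0,v)$, and then $(e_j,v)\in P_{j-1}\setminus P_j$. This proves the claim.

It follows that $a_{t+1}(y)\geq|P_t|\,a_t(y')\geq2^{k-t}a_t(y')$ for $0\leq t<k$. This holds for every periodic point $y$, so by induction $a_k(y)\geq2^{k+(k-1)+\dots+1}$.
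\end{proof}

\begin{proposition}\label{pro:lower}
For all $n\geq2$, $\eps_2(n)\geq2^{-2n\lceil\sqrt{2n}\rceil}$.
\end{proposition}

\begin{proof}
Let $k=\lceil\sqrt{2n}\rceil\leq n$. For $j\in[k]$, consider the digraphs on $[n]$ in which the path $1\to2\to\dots\to j$ is a connected component. Their proportion is $2^{-(2jn-j^2)}\geq2^{-2kn}$. If $G(h)$ is one of them, then $h_1$ is constant and $h_i(x)=x_{i-1}+b_i$ for $2\leq i\leq j$, with constants $b_i$. The other local functions do not depend on $x_{[j]}$. Conjugating by a translation, we get $h\sim\sigma_j\times g$ for some $g$. Since $k(k+1)/2>n$, Lemma~\ref{lem:shifts} shows that every $\G(f)$ is disjoint from one of these $k$ families.
\end{proof}

\subsection{A common multiple of linear permutations}

From now on, $q\in\{2,3\}$. Given an integer $\kappa\geq4$, we set
\[
L=\lcm(q-1,q^2-1,\dots,q^\kappa-1),
\]
and we let $m$ be the least power of $q$ with $m\geq4\kappa^2$. Note that $m\leq12\kappa^2$ and that $L$ is coprime to $q$.

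A cycle of length $L$ absorbs every permutation $\beta$ with $\beta^L=\id$, in the sense that their product is a union of cycles of length $L$. But we need the number of points to be a power of $q$, so some shorter cycles are unavoidable. We use very few lengths for them.

\begin{lemma}\label{lem:multiple}
There is a permutation $\rho^*$ with the following property. For every linear map $\beta$ of $\F_q^\kappa$ with $\beta^L=\id$, some permutation $\rho$ of $Q^m$ satisfies $\beta\times\rho\sim\rho^*$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ consist of $L$ and of the integers $L/p^j$, where $p$ is prime, $j\geq1$ and $p^j\mid L$. If $\ell\in\mathcal L$ and $\ell\mid\ell'\mid L$, then $\ell'\in\mathcal L$. The divisors of $L/p^j$ in $\mathcal L$ are the integers $L/p^i$ with $i\geq j$.

\begin{itemize}
\item[(1)] \emph{There are integers $n_\ell\geq0$, for $\ell\in\mathcal L$, with sum $q^{m+\kappa}$, such that $\ell q^\kappa$ divides $n_\ell$ and $n_\ell\geq q^\kappa s_\ell$. Here $s_\ell$ is the sum of $n_{\ell'}$ over the proper divisors $\ell'\in\mathcal L$ of $\ell$.}

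Let $p$ be a prime with exponent $e\geq1$ in $L$. As $q^\kappa L/p^e$ is coprime to $p$, it has a multiple in $[0,q^\kappa L)$ that is congruent to $q^{m+\kappa}$ modulo $p^e$. Let $n_{L/p^e}$ be this multiple, and put
\[
n_{L/p^{e-t}}=q^\kappa L\,(2q^\kappa)^t\qquad(1\leq t<e).
\]
These integers satisfy the two conditions, and their sum is at most $L(2q^\kappa)^e$. We have $L\leq q^{\kappa^2}$, so $L$ has at most $2\kappa^2$ prime divisors. Also $e\leq2\kappa$, since $p^e<q^\kappa$. Hence
\[
s_L\leq2\kappa^2\,q^{3\kappa^2+2\kappa}\leq q^m/2.
\]
Put $n_L=q^{m+\kappa}-s_L$. Then $n_L\geq q^\kappa s_L$, and $q^\kappa$ divides $n_L$. For each $p$, every term of $s_L$ other than $n_{L/p^e}$ is divisible by $p^e$, so $p^e$ divides $n_L$. This proves (1).
\end{itemize}

Let $\rho^*$ have $n_\ell$ points of period $\ell$ for each $\ell\in\mathcal L$, and no other points. Given $\beta$, we build $\rho$ from the empty permutation. We treat the lengths $\ell\in\mathcal L$ in increasing order, adding cycles of length $\ell$ to $\rho$ so that $\beta\times\rho$ has exactly $n_\ell$ points of period $\ell$. At every stage, all the periods of $\beta\times\rho$ are in $\mathcal L$.

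Consider the step for $\ell$. The number $\varphi$ of fixed points of $\beta^\ell$ divides $q^\kappa$, because $\beta$ is linear. A new cycle of length $\ell$ gives $\beta\times\rho$ exactly $\ell\varphi$ new points of period $\ell$, and none of smaller period. Let $b$ be the number of points of period $\ell$ that $\beta\times\rho$ has before this step. It suffices to show that $n_\ell-b$ is a non-negative multiple of $\ell\varphi$.

Let $P$ be the current number of points of $\rho$ whose period divides $\ell$. Counting the points of $\beta\times\rho$ whose period divides $\ell$, we get
\[
\varphi P=b+s_\ell.
\]
Since $q^\kappa$ divides $s_\ell$, the integer $b$ is divisible by $\varphi$. It is also divisible by $\ell$, which is coprime to $\varphi$. For each point $y$ counted by $P$, the period of $(0,y)$ is a proper divisor of $\ell$. So $P\leq s_\ell$, and $b\leq q^\kappa s_\ell\leq n_\ell$, as required.

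At the end $\beta\times\rho\sim\rho^*$, and therefore $\rho$ has $q^m$ points.
\end{proof}

\subsection{Simulating a permutation}

We have no control on the interaction graph of $\rho$. We therefore compute $\rho$ slowly, one coordinate at a time, as in memoryless computation \cite{GRi,BCG}. We must do so without loops, since a proportion $2^{-n}$ of all digraphs have none.

Let $H_m$ be the digraph on $3qm$ vertices made of two disjoint directed cycles
\[
u_0u_1\cdots u_{2qm-1}\quad\text{and}\quad v_0v_1\cdots v_{qm-1},
\]
together with an arc from $u_j$ to $u_0$ for each $j\neq0$, and an arc to $v_0$ from every other vertex. We call \emph{machine} a permutation of $Q^{V(H_m)}$ whose interaction graph is a subgraph of $H_m$. Put $T=q^{2m+1}$.

\begin{lemma}\label{lem:machine}
For every permutation $\rho$ of $Q^m$, there is a machine $\mu$ whose cycle lengths are all multiples of $T$, and such that $\mu^T\sim\rho\times\id$, where $\id$ acts on $q^{3qm-m}$ points.
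\end{lemma}

\begin{proof}
The first cycle is used as a clock. Since de Bruijn sequences exist \cite{dB,Good}, there is $b:Q^{2m}\to Q$ such that $\tau(y)=(b(y),y_1,\dots,y_{2m-1})$ is a cyclic permutation of $Q^{2m}$. For $0\leq s<q$, let $y^s\in Q^{2m}$ be the word carried by $u_s,u_{s+q},u_{s+2q},\dots$. Let $u_j$ copy $u_{j-1}$ for $j\neq0$, and let $u_0$ compute $b(y^{q-1})$. One step is then
\[
(y^0,\dots,y^{q-1})\mapsto(\tau(y^{q-1}),y^0,\dots,y^{q-2}),
\]
and $q$ steps apply $\tau$ to each word. So $T$ steps fix every state, and $T/q$ steps fix none. As $q$ is prime, every cycle has length $T$. We can thus give each clock state a \emph{phase} in $\mathbb Z/T\mathbb Z$ that increases by one at each step.

\medskip
On the second cycle, $v_j$ copies $v_{j-1}$ for $j\neq0$. We picture $qm$ cells that travel round this cycle. Since $qm$ divides $T$, the phase determines the position of each cell. Mark every $q$-th cell, so that there are $m$ marked cells and no two are adjacent. An unmarked cell keeps its letter when it moves from $v_{qm-1}$ to $v_0$. When a marked cell makes this move, the cell that leaves $v_0$ is unmarked. So the local function of $v_0$ can read the phase and all the marked cells, and it can permute the letter of the moving cell according to the phase and the other marked cells. With any such rule, each step is a permutation.

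In a round of $qm$ steps, we can therefore apply to the marked cells any \emph{elementary} transposition of $Q^m$, that is, one that exchanges two words differing in a single coordinate. We can also do nothing. Every transposition is a product of at most $2m$ elementary ones, so $\rho$ is a product of at most $2mq^m$ of them. There are $T/(qm)=q^{2m}/m\geq2mq^m$ rounds in $T$ steps. So we can choose the rule in such a way that, starting from phase $0$, the map $\mu^T$ acts as $\rho$ on the marked cells and fixes everything else. Its action on the states of phase $t$ is conjugate to this one by $\mu^t$. Hence $\mu^T\sim\rho\times\id$. Cycle lengths are multiples of $T$ because of the clock.
\end{proof}

\begin{lemma}\label{lem:absorb}
There is a permutation $\Pi$ such that, for every invertible linear map $\alpha$ of $\F_q^\kappa$, some machine $\mu$ satisfies $\alpha\times\mu\sim\Pi$.
\end{lemma}

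\begin{proof}
Each irreducible factor of the minimal polynomial of $\alpha$ has degree at most $\kappa$ and a non-zero constant term, so it divides $t^L-1$. Its multiplicity is at most $\kappa\leq T$. So the minimal polynomial divides $(t^L-1)^T=t^{LT}-1$. Apply Lemma~\ref{lem:multiple} to $\beta=\alpha^T$, and then Lemma~\ref{lem:machine} to the resulting $\rho$. All the cycle lengths of $\alpha\times\mu$ are multiples of $T$, and
\[
(\alpha\times\mu)^T\sim\beta\times\rho\times\id\sim\rho^*\times\id.
\]
The $T$-th power of a cycle of length $T\ell$ consists of $T$ cycles of length $\ell$. So the cycle type of $\alpha\times\mu$ is determined by $\rho^*$, and it does not depend on $\alpha$.
\end{proof}

\subsection{Upper bound}

We can now build a core. The exceptional vertices with few in-neighbors get linear functions. The rest of the core completes this linear map to a fixed dynamics.

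\begin{proposition}\label{pro:upper}
Let $q\in\{2,3\}$, let $n$ be large and let $k=\lfloor\sqrt n/600\rfloor$. Then all $k$-typical digraphs on $[n]$ have a core of the same type.
\end{proposition}

\begin{proof}
We use the two previous subsections with $\kappa=k+2$. Put $c_1=10k^2$ and $c_j=\lfloor k/(j-1)\rfloor$ for $2\leq j\leq k+1$. Let $\Sigma$ be the product of $c_j$ copies of $\sigma_j$, for all $j\in[k+1]$. It acts on $\sum_jjc_j\leq12k^2$ coordinates. Let $G$ have an exceptional set $R$ with $|R|\leq k$. We construct a core $g$ of $G$ that is uniformly distributed on its image and satisfies $\bar g\sim\Sigma\times\Pi$. This fixes its type.

\medskip
\noindent\emph{The linear part.}
Start with $R_0=\emptyset$ and $W=R$. While some $i\in R\setminus R_0$ has fewer than $9k$ in-neighbors outside $W$, add $i$ to $R_0$ and add $N_i$ to $W$. At the end,
\[
R\cup N(R_0)\subseteq W\qquad\text{and}\qquad|W|\leq10k^2.
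\]
Moreover, there is a set $W'$ of at most $9k^2$ vertices outside $W$ that contains at least $9k$ in-neighbors of each vertex of $R\setminus R_0$.

Let $M$ be the linear map of $\F_q^W$ given by $M_i(x)=\sum_{j\in N_i}x_j$ for $i\in R_0$, and $M_i=0$ for $i\in W\setminus R_0$. The subspace $U=\Im(M)\oplus\F_q^{W\setminus R_0}$ is invariant under $M$. The restriction $M|_U$ is the direct sum of an invertible map $\alpha_0$ and of nilpotent Jordan blocks, which are shifts. It has rank at most $k$ and acts in dimension at most $10k^2$. Since $\sigma_j$ has rank $j-1$, the map $\alpha_0$ acts in dimension $k_0\leq k$, no block is longer than $k+1$, and $\sigma_j$ occurs at most $c_j$ times.

\medskip
\noindent\emph{Completing the dynamics.}
Let $H$ be the disjoint union of $H_m$, a directed cycle of length $\kappa-k_0\geq2$, and one directed path on $j$ vertices for each factor $\sigma_j$ of $\Sigma$ that is missing from $M|_U$. It has at most $3qm+\kappa+12k^2\leq121\kappa^2$ vertices.

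We embed $H$ greedily in $G$, as a subgraph that avoids $W\cup W'$. For $H_m$, we choose $v_0$, then $u_0$, then the other vertices of each cycle in reverse order. For the extra cycle we choose one vertex and then the others in reverse order, and we choose each path from its end. Every new vertex has to be an in-neighbor of at most three chosen vertices and an out-neighbor of at most one. By \eqref{eq:typical} there are at least $n/50$ candidates, and at most $140\kappa^2<n/50$ vertices are forbidden. Let $K=W\cup V(H)$. This set is exceptional, and $|K|\leq131\kappa^2\leq n/2000$.

The product of $\alpha_0$ with the rotation of the extra cycle is an invertible linear map $\alpha$ of $\F_q^\kappa$. Let $\mu$ be the machine given by Lemma~\ref{lem:absorb}. Define $\psi:Q^K\to Q^K$ to be $M$ on $W$, the shift on each path, the rotation on the extra cycle, and $\mu$ on $H_m$. The support of $\psi_i$ is contained in $N_i$, and it equals $N_i$ for $i\in R_0$. The set
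\[
Y=U\times Q^{K\setminus W}=\Im(M)\times Q^{K\setminus R_0}
\]
is invariant under $\psi$, and
\[
\psi|_Y\sim\Sigma\times\alpha\times\mu\sim\Sigma\times\Pi.
\]

\medskip
\noindent\emph{Adding the missing arcs.}
It remains to make each vertex of $K\setminus R_0$ depend on all its in-neighbors.

\begin{itemize}
\item[(1)] \emph{Each $i\in K\setminus R_0$ can be given a tuple $\lambda_i$ of nine linear forms, in which seven are coordinates outside $K$, and the supports of the last two have union $N_i$. All nine are supported in $N_i$. All these forms and the coordinates $x_j$, $j\in K$, are linearly independent.}

We treat the vertices one by one, beginning with those of $R\setminus R_0$. Let $V$ be spanned by the coordinates in $K$ and the forms already chosen, so that $\dim V\leq10|K|\leq n/200$. The coordinates in $N_i$ span a space of dimension at least $9$ modulo $V$. Indeed, if $i\in R\setminus R_0$, then $i$ has at least $9k$ in-neighbors outside $K$, and at most $9(k-1)$ forms have been chosen. If $i\notin R$, then $|N_i|\geq n/50$. Choose seven coordinates in $N_i$ that are independent modulo $V$; they are necessarily outside $K$. Add them to $V$, and choose the last two forms by Lemma~\ref{lem:forms}(a). This proves (1).
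\end{itemize}

Call \emph{weight} of a word its number of non-zero letters. Fix $\phi:Q^9\to Q$ that takes each value $q^8$ times, is zero on words of weight at most $4$, and is non-zero on words of weight $5$. For $q=2$ this is the majority function. For $q=3$ it exists because there are $2851\leq3^8$ words of weight at most $4$ and $4032\leq2\cdot3^8$ words of weight $5$. Define $g:Q^n\to Q^K$ by
\[
g_i(x)=\begin{cases}\psi_i(x_K)&\text{if }i\in R_0,\\ \psi_i(x_K)+\phi(\lambda_i(x))&\text{if }i\in K\setminus R_0.\end{cases}
\]

\begin{itemize}
\item[(2)] \emph{$g$ is uniformly distributed on $Y$.}

By (1), conditionally on $x_K$, the values $g_i(x)$ for $i\in K\setminus R_0$ are independent and uniform. The remaining part $g(x)_{R_0}$ is a linear function of $x_K$, so it is uniform on $\Im(M)$. This proves (2).

\item[(3)] \emph{$g$ is a core, with $\bar g=\psi|_Y$.}

Condition (C1) is clear for $i\in R_0$. Let $i\in K\setminus R_0$. The support of $g_i$ is contained in $N_i$. For $j\in N_i$, the word $\delta=\lambda_i(e_j)$ has weight $1$, $2$ or $3$. Choose a word $w$ of weight at most $4$ such that $w+\delta$ has weight $5$. By (1), there are $x,x'$ with $x_K=x'_K$, $\lambda_i(x)=0$ and $\lambda_i(x')=w$. Then
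\[
g_i(x)=g_i(x')\qquad\text{but}\qquad g_i(x+e_j)\neq g_i(x'+e_j).
\]
So $g_i$ depends on $x_j$, and (C1) holds.

If $x$ has at most two non-zero coordinates outside $K$, then each $\lambda_i(x)$ has weight at most $2+2=4$, so $g(x)=\psi(x_K)$. This gives (C2). Finally, (C3) follows from Lemma~\ref{lem:forms}(b), applied to the span of all the forms in (1). This proves (3), and the proposition.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:binary}, and of Theorem~\ref{thm:nonbinary} for $q=3$]
Let $q\in\{2,3\}$. By Proposition~\ref{pro:upper} and Lemma~\ref{lem:completion}, all $k$-typical digraphs produce a common function, where $k+1\geq\sqrt n/600$. By Lemma~\ref{lem:typical},
\[
\eps_q(n)\leq2^{-(k+1)n/10^4}\leq2^{-cn^{3/2}}.
\]
The lower bound for $q=2$ follows from Proposition~\ref{pro:lower}, since $2\lceil\sqrt{2n}\rceil\leq3\sqrt n$ for $n$ large.
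\end{proof}

\section{Concluding remarks}\label{sec:conclu}

\begin{itemize}
\item
For $q=3$, we only know that $\log(1/\eps_3(n))$ lies between $cn^{3/2}$ and $n^2$. The proof of Proposition~\ref{pro:lower} fails, because a path on three letters need not carry a shift. The proof of Lemma~\ref{lem:rank} also fails, because it uses three output letters and a fourth letter that is never output. Is $\eps_3(n)=2^{-\Theta(n^2)}$?

\item
For $q\geq4$, the function behind Theorem~\ref{thm:nonbinary} has a constant square. For $q=2$, no nilpotent function can achieve the rate of Theorem~\ref{thm:binary}. Indeed, as observed in \cite{BPR}, a vertex whose only in-neighbor is itself rules out nilpotency, and at least a proportion $2^{-n}$ of all digraphs have such a vertex. Which rate can nilpotent Boolean networks achieve?

\item
Does $n^{-3/2}\log\eps_2(n)$ converge? For prime $q$, the proof of Theorem~\ref{thm:primes} gives $\eps_q(n)\geq2^{-n^2/2-n}$. Is the constant $1/2$ optimal when $q\geq5$?
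\end{itemize}

\end{document}
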